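# Exact time limits for entangling a two-qubit system with unknown coupling in self-assembled monolayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two radical spins with unknown resonance frequencies and a dipole-dipole coupling known only to lie between $D_0$ and $D_1$. We determine the largest concurrence and the largest Bell-state fidelity that a pulse sequence of duration $T$ can guarantee. For $D_1\to\infty$ the optimal concurrence is exactly $\tanh(D_0T/2)$. A train of nonselective pulses with closed-form angles guarantees this value, and auxiliary spins, measurements and feedback cannot raise the limit. For every finite range we obtain the exact exponential decay rates of both errors. We show that prescribing the phase of the entangled state asymptotically doubles the required time.

## 1. Introduction

Organic radicals in a self-assembled monolayer (SAM) have been proposed as spin qubits [1]. Rinkevicius *et al.* [2] designed a two-pulse entangling scheme for a pair of nitroxide radicals, with read-out by oscillating cantilever driven adiabatic reversals (OSCAR) [3]. They found that the $g$-tensor is strongly anisotropic and that spin delocalization changes the dipole-dipole coupling $D$. Their pulses must be tuned to individual transitions, and they concluded that the radicals have to be fixed in a specific orientation.

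For known $D$, maximal entanglement takes the time $\pi/D$ [4]. Errors in $D$ can be compensated by composite or shaped pulses [5,6]. The minimal duration of robust pulses has been studied numerically [7], and the loss of concurrence under weak fluctuations of $D$ has recently been bounded [8]. Closest to our work are fixed-point search [9] and the polynomial design of composite pulses [10,11]. These give optimal single-qubit sequences made of a given number of equal rotations. To our knowledge, the optimum over all two-spin sequences of a given *duration*, for a whole interval of couplings, has not been found.

We have two aims. The first is to entangle the radicals without knowing their orientations. The second is to find how fast any method can do this. Section 2 defines the problem, and Section 3 gives an explicit pulse train. In Section 4 we reduce the optimization over all sequences to two scalar extremal problems, which we analyze in Section 5. Section 6 collects and discusses the results.

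## 2. Spin Hamiltonian with unknown parameters

In a frame rotating at a common frequency, the Hamiltonian of Ref. [2] is ($\hbar=1$)

$$
H=\frac{\delta_1}{2}Z_1+\frac{\delta_2}{2}Z_2+\frac D4Z_1Z_2 , \tag{1}
$$

where $X_i,Y_i,Z_i$ are the Pauli operators of spin $i$. The offsets $\delta_i$ contain the $g$-tensor shifts and the field gradient. The coupling $D$ depends on the separation and on both spin densities. We take these parameters to be constant during one run. The offsets are arbitrary, and

$$
D\in K=[D_0,D_1],\qquad 0<D_0<D_1 .
$$

A *pulse sequence* starts from a pure product state. It consists of evolution under (1) for a total time at most $T$, interrupted by finitely many instantaneous rotations. The two spins may be rotated independently about any axes. Continuous driving is a limit of such sequences, so our upper bounds cover it too.

We judge the final state $\psi$ in two ways. Its concurrence $C$ [12] is appropriate when the phase of the entangled state is unimportant, as in Ref. [2]. When the phase matters we use the fidelity $F=|\langle\Phi|\psi\rangle|^2$, where $\Phi=(|00\rangle+|11\rangle)/\sqrt2$. The best guarantees are

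$$
C_*(T)=\sup_{\rm sequences}\ \inf_{D\in K,\ \delta_1,\delta_2}C,\qquad
F_*(T)=\sup_{\rm sequences}\ \inf_{D\in K,\ \delta_1,\delta_2}F. \tag{2}
$$

We also consider local operations with classical communication (LOCC). Here each radical may have a finite auxiliary system, and the initial state is any separable one. Finitely many local operations and measurements are allowed. Later operations and waiting times may depend on earlier outcomes, with total time at most $T$ on every branch. We write $C_*^{\rm LOCC}(T)$ for the best concurrence of the final two-spin density matrix guaranteed for all $|D|\in K$, that is, for either sign of the coupling.

## 3. Entangled spin states

Our sequences apply every pulse to both spins. A first $\pi/2$-pulse about $y$ takes $|00\rangle$ to $|{++}\rangle$. The motion then stays in the plane spanned by $|{++}\rangle$ and $|{--}\rangle$. Let $\Sigma_x,\Sigma_z$ be the Pauli matrices in this basis. In this plane $Z_1Z_2=\Sigma_x$, $X_1+X_2=2\Sigma_z$ and $X_1X_2=1$.

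A *block* of length $t$ is a waiting period with a $\pi$-pulse about $x$ at its midpoint. Since

$$
e^{-iHt/2}X_1X_2\,e^{-iHt/2}=e^{-iDtZ_1Z_2/4}X_1X_2 ,
$$

it acts as $e^{-iDt\Sigma_x/4}$ for all offsets. A pulse of angle $\beta$ about $x$ acts as $e^{-i\beta\Sigma_z}$.

An *echo train* alternates blocks with such pulses and ends by undoing the first $\pi/2$-pulse. Its output is $A|00\rangle+B|11\rangle$, for which

$$
1-C^2=(|A|^2-|B|^2)^2,\qquad F=\tfrac12|A+B|^2. \tag{3}
$$

For an explicit train, choose an odd number $L=2l+1\ge(D_0+D_1)T/2\pi$, and put $\theta=DT/2L$ and $\theta_0=D_0T/2L$. Apply $l$ blocks of length $2T/L$, following block $j$ by a pulse of angle

$$
\beta_j=\arctan\left(\sin\theta_0\,\tan\frac{\pi j}{L}\right). \tag{4}
$$

Finish with one block of length $T/L$. Then

$$
|A|^2-|B|^2=\frac{\mathcal T_L(\cos\theta/\cos\theta_0)}{\mathcal T_L(1/\cos\theta_0)}, \tag{5}
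$$

where $\mathcal T_L$ is the Chebyshev polynomial. This train is one half of the fixed-point search sequence of Yoder, Low and Chuang, and (5) is equivalent to their identity [9]. We include a short proof.

Put $W=e^{-i\theta\Sigma_x}$ and $M_j=e^{-i\beta_j\Sigma_z}$ for $1\le j<L$, so that $M_{L-j}=M_j^{-1}$. The train implements $V=e^{-i\theta\Sigma_x/2}M_lW\cdots M_1W$. Hence

$$
2(|A|^2-|B|^2)={\rm tr}(\Sigma_zV^\dagger\Sigma_zV)={\rm tr}(WM_{L-1}W\cdots M_1W).
$$

Define $M(\lambda)=\cos\lambda-i\sin\theta_0\sin\lambda\,\Sigma_z$ and

$$
f(\lambda)={\rm tr}\big[WM(\lambda+\tfrac{(L-1)\pi}L)\cdots WM(\lambda+\tfrac\pi L)\,WM(\lambda)\big].
$$

The required trace equals $f(0)$ up to a nonzero factor independent of $\theta$. Cyclicity gives $f(\lambda+\pi/L)=-f(\lambda)$. As $f$ is a trigonometric polynomial of degree at most $L$, it contains only $e^{\pm iL\lambda}$.

The two coefficients are constant multiples of ${\rm tr}[W(1\mp\sin\theta_0\Sigma_z)]^L$. Both matrices in brackets have trace $2\cos\theta$ and determinant $\cos^2\theta_0$. The trace of either $L$th power is therefore $2\cos^L\theta_0\,\mathcal T_L(\cos\theta/\cos\theta_0)$. Normalization at $\theta=0$ proves (5).

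For $|D|\in K$, our choice of $L$ gives $|\cos\theta|\le\cos\theta_0$, so the numerator in (5) has modulus at most one. The denominator is $\cosh[L\,{\rm artanh}(\sin\theta_0)]$. Since ${\rm artanh}(\sin\theta_0)\ge\theta_0$, we obtain

$$
C\ \ge\ \tanh[L\,{\rm artanh}(\sin\theta_0)]\ \ge\ \tanh\frac{D_0T}{2}. \tag{6}
$$

The verification procedure of Ref. [2] needs one addition. It measures populations only, so an equal mixture of $|00\rangle$ and $|11\rangle$ also passes it. The standard remedy [13] is to repeat the read-out after nonselective $\pi/2$-pulses about $x$ and about $y$. The three OSCAR experiments give

$$
F=\tfrac14\left(1+\langle X_1X_2\rangle-\langle Y_1Y_2\rangle+\langle Z_1Z_2\rangle\right),
$$

and $F>1/2$ certifies entanglement.

## 4. Analytical methods

Put $\tau=T/2$. Let $\mathcal B_\tau$ be the set of entire functions of exponential type at most $\tau$ that are real and bounded in modulus by one on the real axis. They satisfy $|f(z)|\le e^{\tau|{\rm Im}\,z|}$ [14], so $\mathcal B_\tau$ is compact under locally uniform convergence. Define

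$$
\eta(\tau)=\min_{\substack{g\in\mathcal B_\tau\ {\rm even}\\ g(0)=1}}\ \max_K|g|,\qquad
\varepsilon(\tau)=\min_{\sigma\in\mathcal B_\tau\ {\rm odd}}\ \max_K\frac{1-\sigma}{2}. \tag{7}
$$

In this section we prove that, for every $K$ and $T$,

$$
C_*=C_*^{\rm LOCC}=\sqrt{1-\eta(\tau)^2},\qquad F_*=1-\varepsilon(\tau), \tag{8}
$$

and that echo trains approach these values arbitrarily closely.

**A. Upper bounds**

It suffices to take $\delta_1=\delta_2=0$ and to regard $D$ as a real variable. Every final amplitude is a finite combination of exponentials $e^{i\nu D}$ with $|\nu|\le T/4$. Expressions quadratic in the amplitudes therefore have type at most $\tau$. This is a continuous-time form of the polynomial method [15].

For a pulse sequence, write $\psi(D)=U(D)\psi_0$, taking each single-spin rotation in $SU(2)$. Let $\Theta$ be the antiunitary time reversal of both spins, so that $C=|\langle\Theta\psi|\psi\rangle|$ [12]. It commutes with the rotations and changes the sign of $D$ in each waiting period. Thus $\Theta\psi(D)=U(-D)\Theta\psi_0$. A product state is orthogonal to its time reverse, so

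$$
\Theta\psi(D)\ \text{ and }\ \psi(-D)\ \text{ are orthonormal}.
$$

Apply Bessel's inequality for this pair to $\psi(D)$, and then to $\Phi$, which $\Theta$ preserves up to a phase. This gives

$$
C(D)^2+|\langle\psi(-D)|\psi(D)\rangle|^2\le1,\qquad F(D)+F(-D)\le1. \tag{9}
$$

The functions $g(D)={\rm Re}\langle\psi(-D)|\psi(D)\rangle$ and $\sigma(D)=F(D)-F(-D)$ are admissible in (7). By (9), $C^2\le1-g^2$ and $F\le(1+\sigma)/2$. This proves the upper bounds on $C_*$ and $F_*$.

For an LOCC protocol, decompose the initial state into pure product states, record every local Kraus index, and resolve the discarded systems in local bases. The output is then $\sum_m|\psi_m(D)\rangle\langle\psi_m(D)|$, with unnormalized two-spin vectors $\psi_m$.

At $D=0$ all operations are local, so each $\psi_m(0)$ is a product vector, possibly zero. Choose a Pauli operator $R_m$ of spin 1, along a suitable axis, with $R_m\psi_m(0)=\psi_m(0)$. The function

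$$
g(D)=\sum_m\langle\psi_m(D)|R_m|\psi_m(D)\rangle
$$

belongs to $\mathcal B_\tau$ and has $g(0)=1$.

Let branch $m$ have probability $p_m$ and concurrence $C_m$. In that branch the Bloch vector of spin 1 has length $\sqrt{1-C_m^2}$. Therefore

$$
|g|\le\sum_mp_m\sqrt{1-C_m^2}\le\Big[1-\Big(\sum_mp_mC_m\Big)^2\Big]^{1/2}\le\sqrt{1-C^2}.
$$

The last two steps use Jensen's inequality and the convexity of concurrence. The guarantee is required at both $D$ and $-D$, so the even part of $g$ proves the bound on $C_*^{\rm LOCC}$.

**B. Construction of the trains**

Take $N$ blocks of length $T/N$, and now put $\theta=\tau D/N$. We use the known synthesis step for composite pulses [10,11]. Suppose that

$$
v(\theta)=(A,B)=\sum_kv_ke^{ik\theta},\qquad k=-\tfrac N2,-\tfrac N2+1,\dots,\tfrac N2,
$$

has unit norm, with $A$ even and $B$ odd. Then $v$ is the output of a train, up to a constant phase.

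Indeed, $v_{-k}=\Sigma_zv_k$, and constancy of the norm gives $\langle v_{N/2}|\Sigma_z|v_{N/2}\rangle=0$ for $N\ge1$. Some rotation $e^{i\beta\Sigma_z}$ therefore puts $v_{\pm N/2}$ in the $\mp1$ eigenspace of $\Sigma_x$. The vector $e^{i\theta\Sigma_x/2}e^{i\beta\Sigma_z}v$ satisfies the same hypotheses with $N-1$. At $N=0$ it is $(1,0)$ up to a phase.

To pass from $f\in\mathcal B_\tau$ to polynomials we use Levitan's periodization [16],

$$
f_n(x)=\sum_{k\in\mathbb Z}f(x+kP)\,{\rm sinc}^2\frac{\pi(x+kP)}P,\qquad P=\frac{2\pi n}\tau, \tag{10}
$$

where ${\rm sinc}\,y=(\sin y)/y$. The weights are nonnegative and sum to one. Hence $|f_n|\le1$, the parity and the value at zero are preserved, and $f_n\to f$ uniformly on $K$. The function being periodized is integrable and has type at most $2\pi(n+1)/P$. Its Fourier transform vanishes at and beyond this frequency, so $f_n$ is a trigonometric polynomial of degree at most $n$ in $\tau x/n$.

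For the fidelity, take an optimal $\sigma$ and $N=n$. The Fejér-Riesz theorem gives $(1+\sigma_n)/2=|\alpha(\theta)|^2$, where $\alpha$ has frequencies $-N/2,\dots,N/2$. Set

$$
A=\frac{\alpha(\theta)+\alpha(-\theta)}{\sqrt2},\qquad B=\frac{\alpha(\theta)-\alpha(-\theta)}{\sqrt2}.
$$

This vector has unit norm because $\sigma_n$ is odd. By (3), its train has $F=(1+\sigma_n)/2$.

For the concurrence, take an optimal $g$ and $N=2n$. Then $g_n=\prod_j(1-\sin^2\theta/\zeta_j)$, with at most $n$ factors and complex $\zeta_j$. Define

$$
q(r)=\prod_j(1-r/|\zeta_j|). \tag{11}
$$

The triangle inequality gives $|q(\sin^2\theta)|\le|g_n|\le1$. Also $q(r)\ge1$ for $r\le0$. Consequently the polynomials

$$
\frac{1+q(1-y^2)}2,\qquad \frac{1-q(1-y^2)}{2(1-y^2)}
$$

are nonnegative for all real $y$. They equal $|A_1(y)|^2$ and $|B_1(y)|^2$ for complex polynomials of degrees at most $n$ and $n-1$.

The train with $A=A_1(\cos\theta)$ and $B=\sin\theta\,B_1(\cos\theta)$ has $1-C^2\le g_n^2$ for both signs of $D$. Letting $n\to\infty$ completes the proof of (8).

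## 5. Details of the calculation

**A. Wide range of couplings**

By compactness of $\mathcal B_\tau$, the limits of $\eta$ and $\varepsilon$ as $D_1\to\infty$ are the values of (7) for $K=[D_0,\infty)$. We denote them by $\eta_\infty$ and $\varepsilon_\infty$.

The Duffin-Schaeffer inequality [14] states that an entire function $f$ of type at most $\tau$, real and bounded by $M$ on the real axis, satisfies $|f(x+iy)|\le M\cosh\tau y$. For an optimal even $g$, the function $f(z)=g\big(\sqrt{z^2+D_0^2}\big)$ meets these conditions with $M=\eta_\infty$. At $z=iD_0$ we get $1\le\eta_\infty\cosh D_0\tau$, a bound familiar from antenna theory [17]. Together with (6) and (8), it gives

$$
\eta_\infty=1/\cosh D_0\tau. \tag{12}
$$

For the fidelity we use a result of Eremenko and Yuditskii [18, Theorems 2 and 3]. Let $E(a)$ be the least uniform error in approximating ${\rm sgn}\,x$ on $|x|\ge a$ by entire functions of exponential type one. The best approximant is odd and increases on $[-a,a]$, and $E(a)\sim\sqrt{2/(\pi a)}\,e^{-a}$ as $a\to\infty$.

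Take $a=D_0\tau$. Rescaling the argument of this approximant and dividing it by $1+E$ gives an admissible $\sigma$, so $\varepsilon_\infty\le E/(1+E)$. Conversely, for an optimal $\sigma$, the function $\sigma/(1-\varepsilon_\infty)$ approximates the sign within $\varepsilon_\infty/(1-\varepsilon_\infty)$. Hence

$$
\varepsilon_\infty=\frac{E(D_0\tau)}{1+E(D_0\tau)}. \tag{13}
$$

**B. Concurrence for a finite range**

Put $\Delta=\sqrt{D_1^2-D_0^2}$, and define $\Gamma>\Delta$ and $\kappa$ by

$$
\kappa=\int_0^{D_0}\sqrt{\frac{\Gamma^2+v^2}{\Delta^2+v^2}}\,dv
=\int_\Delta^\Gamma\sqrt{\frac{\Gamma^2-v^2}{v^2-\Delta^2}}\,dv. \tag{14}
$$

After division by $\Gamma$, the first integral is positive and decreasing in $\Gamma$, while the second increases from zero to infinity. The solution is therefore unique and depends continuously on $K$.

We construct a comparison function by standard potential theory [19]. Let $D_2=\sqrt{\Gamma^2+D_0^2}$ and $J=K\cup[D_2,\infty)$. In the upper half-plane define $w$ by

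$$
w'(z)=z\sqrt{\frac{z^2-D_2^2}{(z^2-D_0^2)(z^2-D_1^2)}},\qquad w(0)=0,
$$

with the branch $w'=1+O(z^{-2})$ at infinity. Set $u={\rm Im}\,w$ and extend it by $u(\bar z)=u(z)$. This function is continuous and even, and $u=|{\rm Im}\,z|+O(1)$.

The boundary value of $w'$ is positive on $\pm J$. It is negative imaginary on $(0,D_0)$ and positive imaginary on $(D_1,D_2)$. The substitution $v^2=|x^2-D_0^2|$ shows that the fall and the rise of $u$ over these two gaps are the two integrals in (14). Thus

$$
u=-\kappa\ \text{ on }K,\qquad u=0\ \text{ on }[D_2,\infty),\qquad u\le0\ \text{ on }\mathbb R .
$$

The normal derivative ${\rm Re}\,w'$ vanishes in the gaps, so $u$ is harmonic outside $\pm J$. Moreover,

$$
u(z)=\int_J\ln\left|1-\frac{z^2}{s^2}\right|d\mu(s),\qquad d\mu=\frac{w'(s)}\pi\,ds. \tag{15}
$$

To check (15), note that both sides have the same Laplacian. The integral minus $u$ is thus harmonic in the plane and bounded above by $O(1+|z|)$, so it is affine. Being even and zero at the origin, it vanishes.

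We first bound $\eta$ from below. Suppose that $f\in\mathcal B_\tau$ satisfies $|f|\le e^{-\kappa\tau-\lambda}$ on $\pm K$, with $\lambda>0$. Outside $\pm J$, the function $\ln|f|-\tau u$ is subharmonic and bounded above. It is at most $-\lambda$ on $\pm K$ and at most zero on the rest of $\pm J$. By the extended maximum principle it is at most $-\lambda$ times the harmonic measure of $\pm K$. That measure has a positive minimum $\omega$ on $[-D_0,D_0]$, so

$$
|f(x)|\le e^{-\omega\lambda}\qquad(|x|\le D_0). \tag{16}
$$

This excludes $f(0)=1$, and hence $\eta(\tau)\ge e^{-\kappa\tau}$.

For the opposite bound, use units with $D_0=1$ and take $\tau\ge1$. Below, $c$ denotes sufficiently large constants depending only on $K$. Divide $J$ into consecutive cells $I_1,I_2,\dots$ of $\mu$-measure $1/\tau$, with right endpoints $s_j$. Since $s_j\sim\pi j/\tau$, the product

$$
p(z)=\prod_j(1-z^2/s_j^2)
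$$

has type at most $\tau$. Also $p(0)=1$ and $|p|\le1$ on $[-1,1]$.

Fix $x\ge1$, and let $m$ be the first index with $s_m>x$. The function $\phi(s)=\ln|1-x^2/s^2|$ decreases for $s<x$ and increases for $s>x$. Thus $\phi(s_j)$ is at most the $\mu$-average of $\phi$ over $I_j$ if $j<m$, and over $I_{j+1}$ if $j\ge m$. Summing and using (15) gives

$$
\ln|p(x)|\le\tau u(x)+\tau\int_{I_m}\left(\ln\frac{s^2}{s+x}+\ln\frac1{|s-x|}\right)d\mu(s).
$$

The spacings of the $s_j$ are bounded, so the first logarithm contributes at most $\ln x+c$. The density of $\mu$ has only inverse square root singularities, so $\mu([x-r,x+r])\le c\sqrt r$ for $r\le1$. The second logarithm therefore contributes at most

$$
\int_0^\infty\min(1,c\tau e^{-y/2})\,dy=2\ln(c\tau)+2 .
$$

We obtain $|p(x)|\le c\tau^2x\,e^{\tau u(x)}$ for $x\ge1$.

Now put $g(x)=p(x)\,{\rm sinc}^k(ex)$ with $k=\lceil\ln(c\tau^2)\rceil\ge1$. The added factor cancels the prefactor, so $|g|\le e^{\tau u}\le1$ for $x\ge1$. Thus $g\in\mathcal B_{\tau+ek}$, and $\eta(\tau+ek)\le e^{-\kappa\tau}$. Since $\eta$ is nonincreasing, we have proved

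$$
e^{-\kappa\tau}\le\eta(\tau)\le e^{-\kappa\tau+O(\ln\tau)}. \tag{17}
$$

**C. Fidelity for a finite range**

We first show that

$$
\varepsilon(2\tau)\le\tfrac12\eta(\tau)^2, \tag{18}
$$

using the interpolation argument of Markov and Stieltjes [20]. Let $q$ in (11) have degree $d\le n$, and put $G(y)=q(y^2)^2$. Its zeros are real points $\pm y_j$. Assume first that $0<y_1<\dots<y_d$. Let $S$ be the polynomial of degree at most $4d-1$ with $S(\pm y_j)=\pm1$ and $S'(\pm y_j)=0$. By uniqueness it is odd.

The derivative $S'$ vanishes at the $2d$ nodes and, by Rolle's theorem, at $2d-2$ points between adjacent nodes of the same sign. These are all its zeros, and they are simple. Hence $S$ increases on $(-y_1,y_1)$, and its maxima for $y>0$ are exactly the $y_j$.

The polynomial $S+G$ has degree $4d$ and a positive leading coefficient. It has the same interpolation data as $S$ and also equals one at zero. The same count now locates all $4d-1$ zeros of its derivative, and shows that its minima for $y>0$ are exactly the $y_j$. Together these facts give

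$$
1-G(y)\le S(y)\le1\qquad(y\ge0).
$$

Coincident nodes are covered by continuity of Hermite interpolation.

Since $G\le1$ on $[-1,1]$, the odd function $\sigma(D)=S(\sin(\tau D/2n))$ belongs to $\mathcal B_{2\tau}$. For large $n$ the sine is positive on $K$, so $1-\sigma\le g_n^2$ there. Letting $n\to\infty$ proves (18). With (17), it gives $\varepsilon(\tau)\le e^{-\kappa\tau+O(\ln\tau)}$.

For the converse, take an optimal $\sigma\in\mathcal B_\tau$, a large integer $k$, and $h=D_0/k$. The even function

$$
f(x)=\tfrac12[\sigma(x+h)-\sigma(x-h)]
$$

belongs to $\mathcal B_\tau$ and satisfies $|f|\le\varepsilon$ on $K_h=[D_0+h,D_1-h]$. Its values at the points $-D_0+(2j-1)h$, $j=1,\dots,k$, sum to $\sigma(D_0)\ge1-2\varepsilon$. For large $\tau$, one of them is therefore at least $1/(2k)$.

Applying (16) to $K_h$, with its constants $\kappa_h$ and $\omega_h$, gives $\varepsilon\ge(2k)^{-1/\omega_h}e^{-\kappa_h\tau}$. Let $\tau\to\infty$ and then $h\to0$. As $\kappa_h\to\kappa$, we conclude that

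$$
\varepsilon(\tau)=e^{-\kappa\tau+o(\tau)}. \tag{19}
$$

## 6. Results and discussion

**A. Optimal entanglement and time**

Equations (8), (12) and (13) give, for every duration $T$,

$$
\lim_{D_1\to\infty}C_*=\lim_{D_1\to\infty}C_*^{\rm LOCC}=\tanh\frac{D_0T}2, \tag{20}
$$

$$
\lim_{D_1\to\infty}(1-F_*)=\frac{E(D_0T/2)}{1+E(D_0T/2)} . \tag{21}
$$

For large $D_0T$, the right side of (21) is asymptotic to $2e^{-D_0T/2}/\sqrt{\pi D_0T}$. For a known coupling the optimal concurrence is $\sin(DT/2)$ up to $T=\pi/D$ [4]. Knowing only a lower bound on the coupling thus replaces the sine by a hyperbolic tangent.

For every finite range, Eqs. (8), (17) and (19) give, as $T\to\infty$,

$$
1-C_*=e^{-\kappa T+O(\ln T)},\qquad 1-F_*=e^{-\kappa T/2+o(T)}, \tag{22}
$$

with $\kappa$ defined by (14). The least time for a small error $\epsilon$ is therefore asymptotic to $\kappa^{-1}\ln(1/\epsilon)$ for the concurrence, and to twice this for the Bell fidelity. At every finite $T$ we also have

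$$
1-C_*(T)^2\ge e^{-\kappa T},\qquad F_*(2T)\ge\tfrac12\left[1+C_*(T)^2\right]. \tag{23}
$$

Echo trains approach all these optima, so addressing the two spins separately brings no gain.

The rate is easy to estimate. The two integrals in (14) give $D_0<\kappa\le D_0\Gamma/\Delta$ and $\kappa\ge\pi(\Gamma-\Delta)/2$. Hence

$$
\frac1{D_0}-\frac2{\pi\Delta}\le\frac1\kappa<\frac1{D_0}. \tag{24}
$$

Expanding the same integrals for a wide range gives $\kappa/D_0=1+2D_0/(\pi D_1)+O(D_0^2/D_1^2)$. The train (4) has the rate $D_0\,{\rm artanh}(\sin\theta_0)/\theta_0$, which exceeds $D_0$ only at second order in $D_0/D_1$. The fixed-point angles are thus optimal in the limit (20). For a wide but finite range and small errors, the trains of Section 4B are faster.

**B. Application to radicals in a monolayer**

Ref. [2] considered separations from 1 to 2 nm. For point dipoles these correspond to $D/2\pi$ between about 52 and 6.5 MHz. We take this entire interval as an illustration, so $D_1=8D_0$. Spin delocalization enters the design only through the choice of the endpoints.

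A single block guarantees at best $C=\sin20^\circ\approx0.34$. Equation (4) with $L=11$ and $T=22\pi/(9D_0)\approx188$ ns gives the five angles

$$
\beta_j\approx5.7^\circ,\quad12.4^\circ,\quad21.5^\circ,\quad36.8^\circ,\quad67.2^\circ .
$$

Including the echo and $\pi/2$-pulses, this train has 13 pulses. By (6) it guarantees $C>0.9992$ over the whole interval, for all resonance offsets. Equation (24) gives $\kappa<1.09D_0$, so by (23) every sequence with the same guarantee takes more than 140 ns.

Within the model (1), the radicals therefore need no prescribed orientation, provided that $D$ stays in $K$ and the parameters are constant during the train.

The model has limitations. As in Ref. [2], it assumes a polarized initial state and omits relaxation and flip-flop terms. Omitting the latter requires $|\delta_1-\delta_2|\gg D$. Our trains also use instantaneous pulses. Inserting pulses of total duration $t_p$ changes the final vector by at most $t_p\|H\|$ in norm, so wide ranges call for strong driving. We have not determined the optimum for a full two-qubit gate, the LOCC optimum when the sign of $D$ is known, or the LOCC optimum for the fidelity.

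## 7. Conclusion

We have reduced the problem of entangling two spins with an uncertain Ising coupling exactly to two extremal problems for entire functions. When only a lower bound $D_0$ is known, the best guaranteed concurrence is $\tanh(D_0T/2)$, and an explicit nonselective echo train delivers it over any prescribed finite range. For a fixed finite range we have found the exact decay rate of the error, which is halved when a definite Bell state is required. These results replace the requirement of specifically oriented radicals in a SAM by a known cost in time.

## References

[1] G. P. Berman, V. I. Tsifrinovich and D. L. Allara, Phys. Rev. B **66**, 193406 (2002).

[2] Z. Rinkevicius, G. P. Berman, D. L. Allara, V. I. Tsifrinovich and S. Tretiak, quant-ph/0411202.

[3] D. Rugar, R. Budakian, H. J. Mamin and B. W. Chui, Nature **430**, 329 (2004).

[4] N. Khaneja, R. Brockett and S. J. Glaser, Phys. Rev. A **63**, 032308 (2001); W. Dür, G. Vidal, J. I. Cirac, N. Linden and S. Popescu, Phys. Rev. Lett. **87**, 137901 (2001).

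[5] J. A. Jones, Phys. Rev. A **67**, 012317 (2003); M. J. Testolin, C. D. Hill, C. J. Wellard and L. C. L. Hollenberg, quant-ph/0701165.

[6] X.-T. Yu, Q. Zhang, Y. Ban and X. Chen, arXiv:1805.06544.

[7] N. George, J. L. Allen, R. Kosut and E. Ginossar, arXiv:1902.08056; X. Cao, J. Cui, M. H. Yung and R.-B. Wu, arXiv:2309.05360.

[8] Z. H. Saleem, arXiv:2606.05696.

[9] T. J. Yoder, G. H. Low and I. L. Chuang, Phys. Rev. Lett. **113**, 210501 (2014).

[10] J. Pauly, P. Le Roux, D. Nishimura and A. Macovski, IEEE Trans. Med. Imaging **10**, 53 (1991).

[11] G. H. Low, T. J. Yoder and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016).

[12] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

[13] C. A. Sackett *et al.*, Nature **404**, 256 (2000).

[14] R. P. Boas, *Entire Functions* (Academic Press, 1954), Ch. 6; R. J. Duffin and A. C. Schaeffer, Bull. Amer. Math. Soc. **44**, 236 (1938).

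[15] R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf, J. ACM **48**, 778 (2001).

[16] N. I. Achieser, *Theory of Approximation* (Ungar, 1956).

[17] G. J. van der Maas, J. Appl. Phys. **25**, 121 (1954).

[18] A. Eremenko and P. Yuditskii, J. Anal. Math. **101**, 313 (2007); math/0604324.

[19] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

[20] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975), Ch. III.
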